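\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Image}{Image}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Kin}{K^{\mathrm{in}}}
\newcommand{\Kout}{K^{\mathrm{out}}}

\begin{document}

\title{Planar monodromies and symplectic fillings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Etnyre--Roy and Christian--Li, of the minimal symplectic fillings of tight contact structures on lens spaces. In particular, we replace Menke's decomposition theorem, and the convex surface theory needed to apply it, by an elementary splitting theorem for products of Dehn twists on a planar surface. We also make a small correction to the indexing set in the statement of the classification.
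\end{abstract}

\maketitle

\section{Introduction}

Lens spaces form one of the few large families of contact manifolds whose symplectic fillings are completely known. The first case was settled by Eliashberg \cite{Eliashberg}, who showed that the ball is the only minimal filling of the tight $S^3$. McDuff \cite{McDuff} then treated the universally tight structure on $L(p,1)$, and Lisca \cite{Lisca} listed, up to diffeomorphism, the minimal fillings of the universally tight structure on every $L(p,q)$.

The virtually overtwisted structures were first approached through open books. Sch\"onenberger \cite{Schoenenberger} found planar open books for all of them, and by a theorem of Wendl \cite{Wendl} every minimal filling then comes from a factorization of the monodromy into right-handed Dehn twists. Plamenevskaya and Van Horn-Morris \cite{PV} used this to classify the fillings of $L(p,1)$, and further families were handled by Kaloti \cite{Kaloti} and Fossati \cite{Fossati}. The factorization problem is hard in general, and the full classification was reached by another route, by Etnyre and Roy \cite{ER} and by Christian and Li \cite{CL}; see \cite{MRW} for a recent survey. Both papers use convex surface theory to find a mixed torus. They then cut the filling with Menke's theorem \cite{Menke}, which needs its own analysis of holomorphic curves, and work out which lens spaces the cutting can produce.

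In this paper we return to factorizations. One does not have to find them, only to cut them in two, and for a well chosen open book this takes a short transversality argument. Apart from standard facts about surfaces, open books and Legendrian surgery, the only result we import is Wendl's theorem, which both earlier proofs also invoke. We use no mixed tori, no Farey graph, and no result of \cite{CL,ER,Menke}.

\subsection{The classification}
Start with a linear chain of Legendrian unknots in $(S^3,\xi_{std})$ with $tb=-1$, each a standard meridian of the one before, oriented so that consecutive linking numbers are $+1$. Stabilizing the components gives a \emph{Legendrian chain} $\cC=\{L_1,\ldots,L_n\}$. Legendrian surgery on $\cC$ produces a contact lens space $(L(\cC),\xi_\cC)$, and the empty chain produces $(S^3,\xi_{std})$. The chain is \emph{consistently stabilized} if all its stabilizations have the same sign. By Giroux \cite{Giroux} and Honda \cite{Honda}, every tight structure on a lens space is some $\xi_\cC$, and the consistently stabilized chains give the universally tight ones.

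For us a \emph{filling} is a strong symplectic filling together with an identification of its boundary with the given contact manifold. Diffeomorphisms of fillings preserve orientation.

\begin{construction}\label{con:G}
Deleting a set $S$ of components from $\cC$ leaves chains $\cC_1,\ldots,\cC_k$, some possibly empty, where $k=|S|+1$. We regard $S$ as a Legendrian link in the connected sum of the $L(\cC_t)$. Given minimal fillings $X_t$ of $(L(\cC_t),\xi_{\cC_t})$, form their boundary connected sum and attach Weinstein $2$--handles along $S$. The result is a filling $G_S(X_1,\ldots,X_k)$ of $(L(\cC),\xi_\cC)$. We write $\Image(G_S)$ for the set of diffeomorphism types obtained in this way.
\end{construction}

Let $\cD$ be the set of components of $\cC$ that have stabilizations of both signs. An \emph{inconsistent sub-chain} is a run of consecutive components of $\cC$, none in $\cD$, whose two ends are stabilized with opposite signs and whose other members are not stabilized. A \emph{minimal transversal} is a set $\cM$ of components that meets every inconsistent sub-chain and has no proper subset that does so.

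\begin{theorem}[Etnyre--Roy \cite{ER}, Christian--Li \cite{CL}]\label{thm:main}
For any Legendrian chain $\cC$, the set of diffeomorphism types of minimal fillings of $(L(\cC),\xi_\cC)$ is
\[
\bigcup_{\cM\text{ a minimal transversal}}\Image(G_{\cD\cup\cM}).
\]
Each chain in $\cC-(\cD\cup\cM)$ is consistently stabilized, so the fillings to which $G_{\cD\cup\cM}$ is applied are those classified by Lisca.
\end{theorem}

\begin{remark}
In Section~1.2 of the arXiv version of \cite{ER}, the union runs over ``maximal collections''. These are the subsets of the union of the inconsistent sub-chains that meet each such sub-chain in \emph{exactly} one knot. Every maximal collection is a minimal transversal. Conversely, if a minimal transversal contains two knots of one inconsistent sub-chain, then each of them is needed for some other inconsistent sub-chain. So the two notions agree unless some inconsistent sub-chain overlaps others at both of its ends. In that case the extra transversals can be necessary, as the next example shows. The argument in \cite{ER}, which removes one knot at a time, does produce them, so only the wording is affected.
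\end{remark}

\begin{example}
Take a chain with surgery coefficients $-4,-3,-3,-4$ in which $L_1,L_3$ are stabilized only positively and $L_2,L_4$ only negatively. The maximal collections are $\{L_1,L_3\}$ and $\{L_2,L_4\}$. Each leaves a copy of $L(3,1)$, which bounds no rational homology ball, so each yields only fillings with $b_2\geq 3$. The minimal transversal $\{L_2,L_3\}$ leaves two universally tight copies of $L(4,1)$. These are filled by rational homology balls \cite{McDuff}, and we obtain a minimal filling with $b_2=2$.
\end{example}

\subsection{Splitting positive factorizations}\label{sec:introsplit}
We write $\Mod(\Sigma)$ for the mapping class group of a surface relative to its boundary, compose from left to right, and let $\tau_\alpha$ be the right-handed Dehn twist about $\alpha$. A \emph{positive factorization} of $\phi$ is a list $F=(\alpha_1,\ldots,\alpha_m)$ of homologically non-trivial simple closed curves with $\phi=\tau_{\alpha_1}\cdots\tau_{\alpha_m}$.

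Let $\Sigma$ be the unit disk with several small round holes centered on the horizontal axis. Assume that one hole $B$ is centered at the origin and that there is at least one hole on each side of it. Let $c$ be a curve parallel to $\partial B$ and let $e$ be the vertical diameter. Pushing the middle of $e$ off $B$ to the right gives an arc $e_1\subset\Sigma$, and pushing it to the left gives an arc $e_2$. Let $\Sigma_1$ be the part of $\Sigma$ to the left of $e_1$, and $\Sigma_2$ the part to the right of $e_2$. Thus $\Sigma_1$ and $\Sigma_2$ have only the hole $B$ in common.

\begin{theorem}\label{thm:split}
Let $\phi_i\in\Mod(\Sigma_i)$ for $i=1,2$. Every positive factorization of $\phi_1\phi_2$ in $\Sigma$ is Hurwitz equivalent to a positive factorization of $\phi_1\tau_c^{j}$ in $\Sigma_1$ followed by a positive factorization of $\tau_c^{-j}\phi_2$ in $\Sigma_2$, for some integer $j$.
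\end{theorem}

This is the new ingredient, and it is proven in Section~\ref{sec:split}. Filling in $B$ makes the monodromy fix $e$, so the arcs $e$ sweep out a wall in the Lefschetz fibration. The center of $B$ traces out a section, and the set where the section meets the wall contains an arc along which we cut the base.

In the language of braids, $\phi_1\phi_2$ is a connected sum. The closest earlier work we know is by Orevkov \cite{Orevkov}, who showed that the summands of a quasipositive link are quasipositive by cutting a complex curve along a Levi-flat ball. Our wall is a soft substitute for that ball. Following an arc in a transverse preimage is an old device, in the spirit of Stallings' proof of Grushko's theorem \cite{Stallings}. Our open books are a variant of those in \cite{Schoenenberger}, the count that ends the proof of Theorem~\ref{thm:words} is in the style of \cite{PV}, and the gluing in Lemma~\ref{lem:glue} is a smooth version of Avdek's Liouville connect sum \cite{Avdek}.

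\section{Open books for lens spaces}

We recall what we need about Lefschetz fibrations in Section~\ref{sec:lf} and about Legendrian knots in Section~\ref{sec:leg}. In Section~\ref{sec:words} we encode a chain by a word and build an open book from it. Section~\ref{sec:glue} shows that concatenating words corresponds to Construction~\ref{con:G}.

\subsection{Lefschetz fibrations}\label{sec:lf}
A positive factorization $F=(\alpha_1,\ldots,\alpha_m)$ of $\phi\in\Mod(\Sigma)$ determines a Lefschetz fibration $X_F$ over the disk. It is obtained from $\Sigma\times[0,1]^2$ by attaching $2$--handles along the curves $\alpha_i\times\{(s_i,0)\}$, where $0<s_1<\cdots<s_m<1$, with framing one less than the page framing. Two factorizations are \emph{Hurwitz equivalent} if they come from the same fibration and reference fiber by different choices of vanishing paths. For instance, adjacent disjoint curves in the list may be interchanged.

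The manifold $X_F$ is a Stein filling of the contact manifold supported by the open book $(\Sigma,\phi)$ \cite{AO,LP,Plamenevskaya}. For planar pages there is a converse.

\begin{theorem}[Wendl, 2010 {\cite[Theorem~1]{Wendl}}]\label{thm:wendl}
If $\Sigma$ is planar, then every minimal filling of the contact manifold supported by $(\Sigma,\phi)$ is diffeomorphic, relative to the boundary, to $X_F$ for some positive factorization $F$ of $\phi$.
\end{theorem}

We also use two facts about arcs. Isotopies of arcs always fix the endpoints.

\begin{lemma}[{\cite[Proposition~3]{BMV}}]\label{lem:arc}
If a product of right-handed Dehn twists fixes a properly embedded arc up to isotopy, then each of the twisting curves can be isotoped off the arc.
\end{lemma}

The reason is that such a twist moves every arc weakly to the right \cite{HKM}, and strictly so unless the arc can be isotoped off the curve. The second fact is that the properly embedded arcs in a compact surface that are isotopic to a given one form a contractible space \cite{Gramain}.

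\subsection{Legendrian knots on pages}\label{sec:leg}
A homologically non-trivial oriented curve $K$ on a page of a supporting open book can be made Legendrian, with contact framing equal to page framing. The following facts are standard.
\begin{enumerate}
\item Legendrian surgery on $K$ multiplies the monodromy by $\tau_K$ \cite{EtnyreLectures}. The same curve on a slightly later page is a Legendrian push-off of $K$.
\item After this surgery the push-off is Legendrian isotopic, inside the surgered neighborhood of $K$, to a standard meridian of $K$ with linking number $+1$ \cite[Proposition~2]{DG}.
\item Join $K$ to the binding by an arc in the page. Positively stabilize the open book along a short boundary-parallel arc at its end, and slide $K$ over the new $1$--handle. This does not change the contact manifold. It replaces $K$ by its positive stabilization if the arc leaves $K$ on the left, and by its negative stabilization if it leaves on the right. See \cite[Lemma~3.3]{EtnyrePlanar} and \cite[Lemma~4.4]{GV}.
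\end{enumerate}
These operations take place near $K$ and the chosen arc, so they do not disturb a knot on another page.

\subsection{Open books from words}\label{sec:words}
A \emph{word} is a finite string in the letters $T$, $+$ and $-$. To a word $w$ we associate a graph $\Gamma_w\subset S^2$ and a list of cycles in it. Begin with an oriented circle, called the \emph{current circle}, and read $w$ from left to right.
\begin{itemize}
\item At a $T$, append the current circle to the list.
\item At a $+$ (respectively $-$), choose a short sub-arc $x$ of the current circle \emph{in the interior of the most recently added arc}, or anywhere if no arc has been added yet. Add to the graph an arc $y$ with the same endpoints as $x$, running alongside $x$ on its left (respectively right). Append the bigon $x\cup y$ to the list, and reroute the current circle along $y$ in place of $x$.
\end{itemize}
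Let $\Sigma_w$ be a regular neighborhood of $\Gamma_w$, and let $\phi_w$ be the product of the twists about the listed curves, in order.

Suppose $w=uv$, and let $c$ be the current circle after reading $u$. Then $c$ and the arcs added while reading $v$ form a copy of $\Gamma_v$. So we have
\[
\Sigma_w=\Sigma_u\cup\Sigma_v,\qquad \Sigma_u\cap\Sigma_v=A,\qquad \phi_w=\phi_u\phi_v,
\]
where $A$ is an annulus with core $c$.

The open book $(\Sigma_w,\phi_w)$ contains two oriented knots with page framings. The knot $\Kin_w$ is the initial circle, on a page just before all the twists, and $\Kout_w$ is the final circle, on a page just after them. For any positive factorization $F$ of $\phi_w$, they lie in $\partial X_F$ over the left and right sides of the square $[0,1]^2$.

\begin{proposition}\label{prop:book}
Let $w=w_0Tw_1T\cdots w_nTw_{n+1}$, where $n\geq0$ and each $w_i$ is a possibly empty string of signs. Let $\cC=\{L_1,\ldots,L_n\}$ be the chain in which $L_i$ is stabilized according to $w_i$. Then $(\Sigma_w,\phi_w)$ supports $(L(\cC),\xi_\cC)$. In the surgery diagram $\cC$, the link
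\[
-\Kin_w,\ L_1,\ \ldots,\ L_n,\ \Kout_w
\]
is smoothly a linear chain of unknots with consecutive linking numbers $+1$. The page framings of its two ends are $-1-|w_0|$ and $-1-|w_{n+1}|$.
\end{proposition}

\begin{proof}
The empty word gives the standard $S^1\times S^2$, with $\Kin$ and $\Kout$ parallel Legendrian copies of $S^1\times\{pt\}$. By Section~\ref{sec:leg}, reading a sign stabilizes $\Kout$, while reading a $T$ performs Legendrian surgery on $\Kout$ and replaces it by its standard meridian. So $(\Sigma_w,\phi_w)$ supports Legendrian surgery on a link $L_0\cup\cdots\cup L_n$ in $S^1\times S^2$. Here $L_0$ is a copy of $S^1\times\{pt\}$ stabilized according to $w_0$, and $L_i$ is a standard meridian of $L_{i-1}$ stabilized according to $w_i$. Likewise $\Kout_w$ is a standard meridian of $L_n$ stabilized according to $w_{n+1}$.

Smoothly, $S^1\times S^2$ is $0$--surgery on an unknot $U$, and $\Kin_w$ and $L_0$ are unlinked meridians of $U$ with framings $0$ and $-1-|w_0|$. Let $\mu$ be the standard meridian of $L_0$, which has framing $-1$. Slide $\Kin_w$ off $U$ by subtracting $L_0$, and then cancel $U$ with $L_0$. This leaves $-\Kin_w\cup\mu$ as a positive Hopf link in $S^3$ with framings $-1-|w_0|$ and $-1$.

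The contact structure on this $S^3$ is the standard one, since the Weinstein $2$--handle along $L_0$ cancels the $1$--handle of $S^1\times D^3$. In it $\mu$ is an unknot with $tb=-1$, hence the standard Legendrian unknot \cite{EF}. The remaining knots are built from $\mu$ by stabilizing and taking standard meridians, which gives the stated chain.
\end{proof}

\subsection{Combining factorizations}\label{sec:glue}

\begin{lemma}\label{lem:glue}
Let $w=u_1\cdots u_k$, and let $F_t$ be a positive factorization of $\phi_{u_t}$ in $\Sigma_{u_t}$. Then $X_{F_1\cdots F_k}$ is diffeomorphic to the boundary connected sum of the $X_{F_t}$ with $2$--handles attached along the knots
\[
\Kout_{u_t}\#(-\Kin_{u_{t+1}}),\qquad 1\le t<k,
\]
each framed by the sum of the two page framings.
\end{lemma}

\begin{proof}
First let $w=uv$. Build $X_{F_1F_2}$ on $\Sigma_w\times[0,2]\times[0,1]$, with the handles of $F_1$ over the first half of $[0,2]$ and those of $F_2$ over the second half. The regions
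\[
(\Sigma_v\setminus A)\times[0,1)\times[0,1]\quad\text{and}\quad(\Sigma_u\setminus A)\times(1,2]\times[0,1]
\]
miss the handles and are collars on parts of the boundary of what remains. Deleting them does not change the diffeomorphism type. It leaves $X_{F_1}$ and $X_{F_2}$ glued along the solid torus $A\times\{1\}\times[0,1]$. This solid torus is a neighborhood of $\Kout_u$ on one side and of $\Kin_v$ on the other, and the gluing matches their orientations and page framings. The deletion does not disturb $\Kin_w=\Kin_u$, so we may apply it repeatedly, splitting off $u_1$, then $u_2$, and so on.

Finally, gluing along such a solid torus is the same as inserting $S^1\times D^2\times[0,1]$. Divide $S^1$ into two arcs. The part over the first arc is a $1$--handle, and the part over the second is a $2$--handle attached along the stated framed connected sum.
\end{proof}

\section{Decomposing factorizations and fillings}

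We first prove Theorem~\ref{thm:split}, then apply it to the monodromies $\phi_w$, and then deduce the classification.

\subsection{Cutting the base of a Lefschetz fibration}\label{sec:split}
We use the notation of Section~\ref{sec:introsplit}.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $X\to D$ be the Lefschetz fibration of the given factorization $F$, with reference fiber over $b\in\partial D$. Fill in the hole $B$ in every fiber. This gives a Lefschetz fibration $\widehat X=X\cup(B\times D)$ with fiber $\widehat\Sigma=\Sigma\cup B$. Let $z$ denote the center of $B$ in each fiber. A \emph{wall} over a subset of $D$ is a smooth family of properly embedded arcs $\gamma_t$, one in each fiber of $\widehat X$ over that subset, which avoid the critical points and have the same endpoints as $e$.

\smallskip\noindent
{\bf Step 1: A wall over $D$.} The arcs $e_1$, $e$ and $e_2$ are isotopic in $\widehat\Sigma$, and $\phi_i$ fixes $e_i$. So the monodromy of $\widehat X$ fixes $e$. By Lemma~\ref{lem:arc}, the vanishing cycles can be isotoped off $e$ in $\widehat\Sigma$. Building $\widehat X$ from the isotoped curves, we see a wall $e\times D$.

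\smallskip\noindent
{\bf Step 2: Adjusting it over $\partial D$.} Over $\partial D$ we have the mapping torus of $\phi_1\phi_2$. Divide $\partial D$ into an arc $I_1$ from $b$ to a point $b'$ and an arc $I_2$ from $b'$ back to $b$, with the gluing by $\phi_i$ taking place at the midpoint of $I_i$. There is an explicit wall over $\partial D$. It equals $e$ over $b$ and $b'$. Along $I_i$ it slides from $e$ to $e_i$, stays there while $\phi_i$ is applied, and slides back. This wall passes through $z$ only over $b$ and $b'$, and does so transversely.

The space of arcs isotopic to $e$ is contractible. So we can change the wall from Step~1 over a collar of $\partial D$ to make it agree with the explicit wall over $\partial D$.

\smallskip\noindent
{\bf Step 3: Cutting $D$.} Perturb the wall, relative to $\partial D$, so that it is transverse to the section $\{z\}\times D$ and misses $z$ in the singular fibers. Then
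\[
\{t\in D : z\in\gamma_t\}
\]
is a compact $1$--manifold that avoids the critical values and has boundary $\{b,b'\}$. It therefore contains an arc $\ell$ from $b$ to $b'$. This arc cuts $D$ into disks $D_1$ and $D_2$ with $\partial D_i=I_i\cup\ell$.

Orient the arcs $\gamma_t$ by orienting $e$ upward. Over $\partial D_1$, push each $\gamma_t$ slightly to its right. Over $\ell$ this moves the arc off $z$, and over $I_1$ it keeps the arc to the right of $z$. We obtain a closed family of arcs over $\partial D_1$, all missing $z$, whose member over $b$ is isotopic to $e_1$ in $\widehat\Sigma\setminus\{z\}$. Since $\widehat\Sigma\setminus\{z\}$ is just $\Sigma$ with an open collar added, the monodromy of $X$ around $\partial D_1$ fixes $e_1$. Pushing to the left shows in the same way that the monodromy around $\partial D_2$ fixes $e_2$.

\smallskip\noindent
{\bf Step 4: Sorting the vanishing cycles.} Choose vanishing paths from $b$, first inside $D_1$ and then inside $D_2$. This makes $F$ Hurwitz equivalent to a concatenation $F'F''$. By Step~3 and Lemma~\ref{lem:arc}, we may assume that the curves of $F'$ miss $e_1$ and those of $F''$ miss $e_2$.

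The curves of $F'$ to the right of $e_1$ are disjoint from $\Sigma_1$, so we can move them to the end of $F'$. Similarly we move the curves of $F''$ to the left of $e_2$ to the beginning of $F''$. These two groups are disjoint from each other, so we can interchange them. The result is $F_1F_2$, where $F_i$ is a list of curves in $\Sigma_i$.

Let $\psi_i\in\Mod(\Sigma_i)$ be the product of the twists in $F_i$. Then $\phi_1^{-1}\psi_1=\phi_2\psi_2^{-1}$ in $\Mod(\Sigma)$, so this class has a representative supported in $\Sigma_1$ and another supported in $\Sigma_2$. Hence it fixes the vertical arcs joining the holes other than $B$ to the top of the disk. Cutting along these arcs leaves an annulus, so the class is $\tau_c^j$ for some $j$. Thus $\psi_1=\phi_1\tau_c^j$ and $\psi_2=\tau_c^{-j}\phi_2$. These equalities hold in $\Mod(\Sigma_1)$ and $\Mod(\Sigma_2)$, because filling in the holes outside $\Sigma_i$ gives a left inverse to $\Mod(\Sigma_i)\to\Mod(\Sigma)$.
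\end{proof}

\subsection{Breaking up a word}

\begin{theorem}\label{thm:words}
Let $F$ be a positive factorization of $\phi_w$. Then we can write $w=u_1\cdots u_k$, with no $u_t$ containing both signs, so that $F$ is Hurwitz equivalent to $F_1\cdots F_k$, where $F_t$ is a positive factorization of $\phi_{u_t}$ in $\Sigma_{u_t}$.
\end{theorem}

\begin{proof}
We induct on the number of signs in $w$, and may assume that both signs occur. Suppose the first is $+$; in the other case exchange left and right. Write
\[
w=u\,T^l\,v,\qquad l\geq 0,
\]
where $u$ ends in $+$ and contains no $-$, and $v$ begins with $-$. Let $c$ be the current circle after reading $u$.

Reading a $+$ leaves the discarded arc to the right of the new current circle, so $\Gamma_u\setminus c$ lies to the right of $c$. The first arc of $v$ is added on the right of $c$, and each later arc is attached to the interior of the one before. So $\Gamma_v\setminus c$ also lies to the right of $c$, and the left side of $c$ is a hole $B$ of $\Sigma_w$.

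Moreover, $\Gamma_v\setminus c$ is attached to $c$ at two points in the interior of the last arc of $u$, where nothing of $\Gamma_u\setminus c$ is attached. Hence some arc $e$ across the disk $A\cup B$, passing through $B$, separates $\Gamma_u\setminus c$ from $\Gamma_v\setminus c$. This is the situation of Section~\ref{sec:introsplit}, with $\Sigma_1$ and $\Sigma_2$ isotopic to $\Sigma_u$ and $\Sigma_v$. Apply Theorem~\ref{thm:split} with $\phi_1=\phi_u$ and $\phi_2=\tau_c^l\phi_v$. It splits $F$ into positive factorizations of
\[
\phi_u\tau_c^j\in\Mod(\Sigma_u)\qquad\text{and}\qquad\tau_c^{l-j}\phi_v\in\Mod(\Sigma_v).
\]
We claim that $0\le j\le l$. Given this, the two classes are the monodromies of the words $uT^j$ and $T^{l-j}v$. The first word contains only one kind of sign, and the inductive hypothesis applies to the second.

To see that $j\geq0$, let $d$ be the bigon of the last letter of $u$. A short arc across $\Sigma_u$, transverse to $c\cap d$, joins $H=\partial B$ to another boundary component $H'$. It misses every curve in the list for $u$ except $d$, so none of those other curves separates $H$ from $H'$. The theta graph $c\cup d$ has three complementary regions in $S^2$, two of which contain $H$ and $H'$. Choose a boundary component $H''$ of $\Sigma_u$ in the third. Then $d$ does not separate $H$ from $H''$.

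Fill in all boundary components except $H$, $H'$ and $H''$. The mapping class group of the resulting pair of pants is free abelian on the three boundary twists. Let $m\colon\Mod(\Sigma_u)\to\mathbb{Z}$ record the exponent of the twist about $H$. Then $m(\tau_\alpha)=1$ if $\alpha$ separates $H$ from both $H'$ and $H''$, and $m(\tau_\alpha)=0$ otherwise. So $m(\phi_u)=0$ and $m(\tau_c)=1$, and $m$ is non-negative on products of right-handed twists. This gives $j\geq 0$. The same argument in $\Sigma_v$, with $d$ the bigon of the first letter of $v$, gives $l-j\geq0$.
\end{proof}

\subsection{Fillings of lens spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:book} and Theorem~\ref{thm:wendl}, we may take all the fillings $X_t$ in Construction~\ref{con:G} to be Stein. Then $G_S(X_1,\ldots,X_k)$ is Stein, and hence minimal. This proves one inclusion. It also shows that
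\begin{equation}\label{eq:mono}
\Image(G_S)\subseteq\Image(G_{S'})\qquad\text{whenever } S'\subseteq S,
\end{equation}
since attaching the handles along $S\setminus S'$ first produces minimal fillings for the chains in $\cC-S'$.

Now let $X$ be a minimal filling of $(L(\cC),\xi_\cC)$. Let $w_i$ list the signs of the stabilizations of $L_i$, and set $w=Tw_1T\cdots w_nT$. By Proposition~\ref{prop:book} and Theorems~\ref{thm:wendl} and~\ref{thm:words}, we have $X\cong X_{F_1\cdots F_k}$, where $w=u_1\cdots u_k$, no $u_t$ contains both signs, and $F_t$ is a positive factorization of $\phi_{u_t}$ in $\Sigma_{u_t}$. Discard the empty $u_t$, and merge any $u_t$ that contains no $T$ with its predecessor. Now every $u_t$ contains a $T$, and all the signs between its first and last $T$ agree.

The break between $u_t$ and $u_{t+1}$ divides some $w_{i_t}$ into two possibly empty strings $w'$ and $w''$, and $i_1<\cdots<i_{k-1}$. Let $S=\{L_{i_1},\ldots,L_{i_{k-1}}\}$, and let $\cC_1,\ldots,\cC_k$ be the chains in $\cC-S$. Each $\cC_t$ is consistently stabilized, and by Proposition~\ref{prop:book} the manifold $X_{F_t}$ is a Stein filling of $(L(\cC_t),\xi_{\cC_t})$. The same proposition shows that the knots $\Kout_{u_t}\#(-\Kin_{u_{t+1}})$ join the diagrams $\cC_t$ into a single linear chain, in which they occupy the places of the $L_{i_t}$. Their framings are
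\[
(-1-|w'|)+(-1-|w''|)=tb(L_{i_t})-1.
\]
So Lemma~\ref{lem:glue} gives $X\cong G_S(X_{F_1},\ldots,X_{F_k})$.

Finally, the chains in $\cC-S$ are all consistently stabilized if and only if $S$ contains $\cD$ and meets every inconsistent sub-chain. Indeed, a chain with both signs and no member of $\cD$ has two successive stabilized knots of opposite sign, and these are the ends of an inconsistent sub-chain. This proves the last sentence of the theorem. It also shows that our $S$ contains $\cD\cup\cM$ for some minimal transversal $\cM$, so $X\in\Image(G_{\cD\cup\cM})$ by \eqref{eq:mono}.
\end{proof}

\end{document}
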